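# Recognition and Morita theorems for categories of lax algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which categories are categories of lax algebras for an associative lax extension, and when two associative lax extensions give equivalent categories. The categories that occur are the fibre-small topological categories with enough injectives and an *orientation*, a two-point object satisfying three elementary axioms. Two extensions give equivalent categories exactly when their presheaf monads differ by an explicit fibrewise dualization. It follows that the presheaf monad is a complete invariant for extensions of the ultrafilter monad, and that the abstract category $V\text{-Cat}$ determines the quantale $V$ up to reversing a direct factor. In contrast, for every cardinal $n\ge3$ some category is presented by exactly $n$ power-enriched monads, up to isomorphism.

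## 1. Introduction

A monad $T$ on Set, a unital quantale $V$ and a lax extension $\hat T$ of $T$ to $V$-relations determine a category $(T,V)\text{-Cat}$ of lax algebras [2, 3, 5, 10]. Preordered sets and metric, topological and approach spaces arise in this way.

For strict algebras, Beck's theorem says which categories occur, and the category with its forgetful functor determines the monad. For lax algebras, different monads can give the same category. This raises two questions.

1. Which categories are categories of lax algebras?
2. When do two lax extensions give equivalent categories?

**Previous results.** Examples and sufficient conditions for the second question appear in [11, 13, 15] and [10, Chapter IV]. The most general result is that of Hofmann and Seal [9]. They attach to each associative lax extension a power-enriched *presheaf monad* $\Pi=\Pi(T,V)$ with $(T,V)\text{-Cat}\cong\Pi\text{-Mon}$, and show that for fixed $V$ this construction is a reflection. Thus isomorphic presheaf monads give isomorphic categories.

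The theorems of Scott and Day on injective spaces [14, 6] were generalized by Hofmann [7] and Seal [16], who describe separated injective lax algebras as Eilenberg–Moore algebras. Their results start from a given monad and use the order that it induces. To my knowledge, no necessary and sufficient condition was known for either question. We give both, by deciding when an abstract category admits a suitable order and then finding all such orders.

### The recognition theorem

A *construct* means a fibre-small topological category over Set [1]. Constant maps need not be morphisms. An *embedding* is an injective initial morphism, or equivalently a regular monomorphism. Injectivity of objects refers to embeddings, and *enough injectives* means that every object embeds in an injective one.

Let $\sigma$ be a structure on $\{0,1\}$. In any object $M$, write $x\le y$ if the map $0\mapsto x$, $1\mapsto y$ is a morphism $(\{0,1\},\sigma)\to M$. Every morphism preserves $\le$. A *top* of $M$ is a greatest element $\top$ such that all constant maps with value $\top$ are morphisms.

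**Definition.** The structure $\sigma$ is an *orientation* if:

- **(O1)** $\le$ is a preorder on every object.
- **(O2)** Pointwise minima of morphisms are morphisms. That is, a map $h:X\to M$ between objects is a morphism if for each $x\in X$ there is a morphism $h_x:X\to M$ with $h\le h_x$ and $h_x(x)\le h(x)$.
- **(O3)** Every discrete object embeds in an object with a top.

**Theorem A.** *For a category $\mathcal C$ the following are equivalent.*

- (a) *$\mathcal C\simeq(T,V)\text{-Cat}$ for some associative lax extension.*
- (b) *$\mathcal C\simeq(T,V)\text{-Cat}$ for some lax extension, and $\mathcal C$ has enough injectives.*
- (c) *$\mathcal C$ is equivalent to a construct with enough injectives and an orientation.*
- (d) *$\mathcal C\simeq S\text{-Mon}$ for some power-enriched monad $S$.*

### The Morita theorem

We regard a power-enriched monad $S$ as an algebraic theory of complete lattices with monotone operations, and elements of $SX$ as terms (see §2.2).

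**Definition.** A *pivot* of $S$ is a unary term $p\in S1$ such that the following hold in all $S$-algebras.

- **(P1)** $ppx=px\le x$, and $p\,t(a)=t(pa)$ for every term $t$ and tuple $a$.
- **(P2)** $t(\bigvee_i a_i)=\bigvee_i t(a_i)$ for every term $t$ and every nonempty family of tuples $a_i$ with all $pa_i$ equal.
- **(P3)** For some fixed binary term $r$,
$$r(x,y)\le x\vee y,\qquad p\,r(x,y)\le x,\qquad x\le r(px,x).$$

Here $p$ acts on tuples coordinatewise. These conditions are identities of $S$: given (P1), condition (P2) says that $t(\bigvee_i a_i)=\bigvee_i t(a_i\vee p\bigvee_j a_j)$ for all nonempty families.

For a pivot $p$, put
$$x\sqsubseteq_p y\iff px\le y\ \text{ and }\ r(px,y)\le x.$$
We shall see that this is an order, independent of $r$, which reverses $\le$ on each fibre of $p$. Let $S^pX$ consist of the operations on $S$-algebras of the form
$$s(a)=\bigvee\{\,b\mid pb=u(pa),\ \ t_x(pa,b)\le a_x\text{ for all }x\in X\,\},\tag{1}$$
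where $u\in SX$ and $t_x\in S(X+1)$ satisfy $t_x(pa,u(pa))\le a_x$ identically.

**Theorem B.** *With composition of operations and the pointwise order $\sqsubseteq_p$, $S^p$ is a power-enriched monad. For every power-enriched monad $S'$, the equivalences $S\text{-Mon}\to S'\text{-Mon}$, up to natural isomorphism, correspond bijectively to pairs consisting of a pivot $p$ of $S$ and an isomorphism $S^p\to S'$ of power-enriched monads.*

*In particular, for associative lax extensions over arbitrary quantales,*
$$(T,V)\text{-Cat}\simeq(T',V')\text{-Cat}\iff \Pi(T',V')\cong\Pi(T,V)^p\ \text{ for some pivot }p.$$

The equivalences are not assumed to respect underlying sets or orders.

Section 5 computes the pivots in the main examples and applies Theorem A to familiar categories. It also shows that the injectivity hypothesis in (b) cannot be dropped. For non-associative extensions without enough injectives we prove only a necessary condition, namely the existence of an orientation. Section 6 constructs categories with a prescribed number of presenting monads.

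## 2. Preliminaries

### 2.1. Constructs and definable relations

The following observation is standard.

**Lemma 2.1.** *Every equivalence of constructs is naturally isomorphic to a unique concrete isomorphism.*

*Proof.* The bimorphisms are the bijective morphisms. So an object is discrete exactly when every bimorphism into it is invertible. The discrete singleton is terminal among discrete objects, and is therefore preserved by equivalences. It represents the forgetful functor and has no nontrivial automorphism. Hence an equivalence commutes with the forgetful functors up to a unique natural isomorphism. Transport the structures along that isomorphism. ∎

A class $\mathcal A$ of objects is *initially dense* if every object carries the initial structure for its morphisms into members of $\mathcal A$. In that case, by fibre-smallness, every object embeds in a product of members of $\mathcal A$ and a nonempty indiscrete object. So a construct has enough injectives exactly when its injectives are initially dense.

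For a structure $\xi$ on a set $X$ and an object $A$, let $\xi^A\subseteq A^X$ be the set of morphisms $(X,\xi)\to A$. We call the family $(\xi^A)$, with $A$ ranging over the injective objects, a *definable relation*. We use two facts.

**(D1)** Definable relations are closed under substitution of variables, arbitrary conjunction, and existential quantification over any set of variables.

Indeed, the final structure for maps $f_i:(X_i,\xi_i)\to Y$ defines $\{b\mid bf_i\in\xi_i^A\text{ for all }i\}$. By injectivity of $A$, the structure induced on a subset defines the projection to that subset.

**(D2)** Let $\mathcal A$ be an initially dense class of injectives. A map $f:(X,\xi)\to(Y,\zeta)$ is a morphism exactly when $bf\in\xi^A$ for all $A\in\mathcal A$ and $b\in\zeta^A$.

Taking $f$ to be an identity, we see that a structure is determined by the relations it defines on $\mathcal A$. Likewise, an inclusion of definable relations that holds on $\mathcal A$ holds on all injectives.

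### 2.2. Power-enriched monads

For a monad $S$ with unit $e$, write $t[f]\in SY$ for the substitution of $f:X\to SY$ into $t\in SX$. The monad is *power-enriched* if each $SX$ carries a complete lattice order such that $t[f]$ preserves joins in $t$ and is monotone in $f$. This is the case $V=2$ of [9, §§3.2–3.3]. Isomorphisms of such monads are required to be order-isomorphisms.

An *$S$-monoid* is a map $\nu:X\to SX$ with $e(x)\le\nu(x)$ and $\nu(x)[\nu]\le\nu(x)$ for all $x$. A morphism $f:(X,\nu)\to(Y,\mu)$ satisfies $Sf(\nu(x))\le\mu(fx)$. We recall the following from [8, §§2.1–2.3].

- $S\text{-Mon}$ is a construct. The structure induced on a subset $i:X\subseteq(Y,\mu)$ sends $x$ to the largest $t$ with $Si(t)\le\mu(x)$.
- Every $S$-algebra $A$ is a complete lattice. The value $t(a)$ of $t\in SX$ at $a\in A^X$ preserves joins in $t$ and is monotone in $a$.
- Every $S$-algebra $A$ is an $S$-monoid via the right adjoint of its structure map. Thus
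$$\nu^A=\{a\in A^X\mid \nu(x)(a)\le a_x\text{ for all }x\}.\tag{2}$$

It follows that $(\nu(x)(a))_{x\in X}$ is the least element of $\nu^A$ above $a$.

**Lemma 2.2** (compare [7, 16]). *The $S$-algebras form an initially dense class of injectives in $S\text{-Mon}$.*

*Proof.* By (2), $\nu$ is a morphism from $(X,\nu)$ to the free algebra $SX$. Suppose $f:(Z,\mu)\to X$ is a map such that $\nu f$ is a morphism. Then $Sf(\mu(z))\le\mu(z)[\nu f]\le\nu(fz)$. So $\nu$ is initial.

Now let $i:(X,\nu)\subseteq(Y,\mu)$ be an embedding and let $g\in\nu^A$. Extend $g$ by $\bot$, and let $h$ be the least element of $\mu^A$ above this extension. For $x\in X$, obtain $t\in SX$ from $\mu(x)$ by substituting $\bot$ for the variables outside $X$. Then $Si(t)\le\mu(x)$, so $t\le\nu(x)$ and $h(x)=t(g)\le g(x)$. Thus $h$ extends $g$. ∎

### 2.3. Lax extensions

Let $T=(T,m,e)$ and $V=(V,\otimes,k)$. Relations compose by $(s\cdot r)(x,z)=\bigvee_y r(x,y)\otimes s(y,z)$, and $f^\circ$ denotes the converse of a map $f$. A lax extension is monotone and satisfies [10, III.1]
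$$1\le\hat T1,\qquad \hat Ts\cdot\hat Tr\le\hat T(s\cdot r),\qquad \hat T(g^\circ\cdot r\cdot f)=(Tg)^\circ\cdot\hat Tr\cdot Tf,$$
$$r\le e^\circ\cdot\hat Tr\cdot e,\qquad \hat T\hat Tr\le m^\circ\cdot\hat Tr\cdot m.$$
It is *associative* if it preserves composition and $m^\circ:\hat T\to\hat T\hat T$ is natural.

A $(T,V)$-category is a $V$-relation $a$ from $TX$ to $X$ with $e^\circ\le a$ and $a\cdot\hat Ta\le a\cdot m$. A morphism $f:(X,a)\to(Y,b)$ satisfies $a\le f^\circ\cdot b\cdot Tf$. These form a construct, with initial structures $\bigwedge_i f_i^\circ\cdot b_i\cdot Tf_i$ [10, III.3].

We use the following results of [9], in the arXiv numbering.

- **(HS1)** For an associative extension, the sets $\Pi X$ of unitary relations from $TX$ to $1$, ordered pointwise, form a power-enriched monad with $(T,V)\text{-Cat}\cong\Pi\text{-Mon}$ (3.7.2 and §5.1). Every power-enriched monad arises in this way, with $V=2$ (3.6.2 and 3.6.3).
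- **(HS2)** The maps $Y(\mathfrak x)=\hat T1(-,\mathfrak x)$ form a monad morphism $T\to\Pi$ (4.2.3). Each $\varphi\in\Pi X$ satisfies $\varphi\cdot\hat T1=\varphi$. Each $v\in V$ gives a unary term $(-)*v$ of $\Pi$, with $\psi*v\le\varphi$ exactly when $\psi\otimes v\le\varphi$ pointwise (3.7.3).

## 3. Proof of the recognition theorem

**Proposition 3.1.** *For every lax extension, associative or not, $(T,V)\text{-Cat}$ has an orientation.*

*Proof.* Let $\sigma$ be the least structure on $\{0,1\}$ with $k\le\sigma(e0,1)$. In $(M,b)$ we then have $x\le y$ exactly when $k\le b(ex,y)$. This relation is reflexive. If $y\le z$, then
$$b(\mathfrak x,y)\le\hat Tb(e\mathfrak x,ey)\otimes b(ey,z)\le b(\mathfrak x,z).\tag{3}$$
This gives (O1).

Let $f\le g$ be maps $X\to M$. Then $1_X\le g^\circ\cdot b\cdot e\cdot f$, so $\hat T1_X\le(Tg)^\circ\cdot\hat Tb\cdot Te\cdot Tf$. Hence
$$b\cdot Tg\le b\cdot Tg\cdot\hat T1_X\le b\cdot\hat Tb\cdot Te\cdot Tf\le b\cdot Tf.\tag{4}$$
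For $h:(X,a)\to(M,b)$ as in (O2), inequalities (4) and (3) give
$$a(\mathfrak x,x)\le b(Th_x(\mathfrak x),h_x(x))\le b(Th(\mathfrak x),h(x)).$$
So $h$ is a morphism.

For (O3), let $i:X\to X+\{\infty\}$ be the inclusion. Define $a$ on $X+\{\infty\}$ by $i^\circ\cdot a=e^\circ\cdot\hat T(i^\circ)$ and $a(-,\infty)=\top$. It is reflexive, and transitivity at $\infty$ is trivial. At the other points,
$$i^\circ\cdot a\cdot\hat Ta\le e^\circ\cdot\hat T(i^\circ\cdot a)=e^\circ\cdot(Te)^\circ\cdot\hat T\hat T(i^\circ)\le e^\circ\cdot\hat T(i^\circ)\cdot m=i^\circ\cdot a\cdot m.$$
The point $\infty$ is a top. The structure induced on $X$ is $e^\circ\cdot\hat T1_X$. By (4) with $f=g=1$, this lies below every structure on $X$, so it is discrete. ∎

Injectivity turns the condition on attained minima into a condition on all infima.

**Lemma 3.2.** *Let $\mathcal A$ be an initially dense class of injectives in a construct. A structure $\sigma$ on $\{0,1\}$ is an orientation if and only if, for every $A\in\mathcal A$:*

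- *$\le$ is a preorder on $A$ with all infima;*
- *every pointwise infimum of a family of morphisms $X\to A$, possibly empty, is a morphism.*

*Proof.* Suppose the two conditions hold. Then (O1) and (O2) follow by composing with morphisms into members of $\mathcal A$. The empty infimum is a top of each $A\in\mathcal A$. A product of such objects and a nonempty indiscrete object also has a top, which gives (O3).

Conversely, let $\sigma$ be an orientation and let $A$ be injective. Embed the discrete object on the underlying set of $A$ in an object with a top, and extend the identity map to a morphism into $A$. The image of the top is a top $\top$ of $A$.

We prove an interpolation property:

> If maps $a_i:X\to A$ ($i\in I$) and morphisms $g_j:X\to A$ ($j\in J$) satisfy $a_i\le g_j$ for all $i,j$, then some morphism $g$ lies above all $a_i$ and below all $g_j$.

Give $Z=X\times(I+\{0\}+J)$ the final structure for which $x\mapsto(x,0)$ is a morphism and all inequalities $(x,i)\le(x,0)$ and $(x,0)\le(x,j)$ hold. On the subobject $Z_0=X\times(I+J)$, define $h(x,i)=a_i(x)$ and $h(x,j)=g_j(x)$.

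Consider the following maps $Z\to A$, all equal to $a_i$ on $X\times\{i\}$:

- $h^\top$ has value $\top$ everywhere else;
- for $j\in J$, $h^j$ equals $g_j$ on $X\times\{0\}$ and on $X\times\{j\}$, and has value $\top$ everywhere else.

These are morphisms by finality. On $Z_0$ they lie above $h$, and at each point one of them agrees with $h$. By (O2), $h$ is a morphism. Extend it to $Z$ by injectivity. The restriction to $X\times\{0\}$ is the required $g$.

Take $X$ to be the discrete singleton and interpolate between the lower bounds of a subset of $A$ and the subset itself. This shows that $A$ has all infima. If $a$ is a pointwise infimum of morphisms $g_j$, interpolation gives a morphism $g$ with $a\le g\le a$. By (O2), $a$ is a morphism. ∎

Thus all definable relations are closed under coordinatewise infima.

Given an orientation, call an injective object a *model* if $\le$ is antisymmetric on it. This notion does not depend on the orientation. Indeed, suppose $x\sqsubseteq y\sqsubseteq x$ for a second orientation. Apply (O2) for $\sqsubseteq$ to the map $(x,y)$ and the morphism $(x,x)$ out of $(\{0,1\},\sigma)$. This gives $x\le y$, and symmetrically $y\le x$.

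If there are enough injectives, the models are initially dense. To see this, choose in an injective $A$ one representative of each class of $\le\cap\ge$. By (O2), the resulting retraction is an initial morphism. Its image is a retract of $A$, hence a model.

In $S\text{-Mon}$, let $\sigma_S$ be the structure $0\mapsto e0$, $1\mapsto e0\vee e1$. On each algebra it defines the lattice order. The sets (2) are closed under meets because terms are monotone. So $\sigma_S$ is an orientation by Lemmas 2.2 and 3.2, and algebras are models.

A *presentation* of a construct $\mathcal C$ is a power-enriched monad $S$ together with a concrete isomorphism $\Phi:\mathcal C\to S\text{-Mon}$. An isomorphism of presentations is an isomorphism of power-enriched monads whose induced functor commutes with the functors $\Phi$.

**Theorem 3.3.** *Let $\mathcal C$ be a construct with enough injectives. The assignment $(S,\Phi)\mapsto\Phi^{-1}(\sigma_S)$ is a bijection from isomorphism classes of presentations to orientations. Presentations have no nontrivial automorphisms.*

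*Proof.* Isomorphic presentations clearly give the same orientation. Fix an orientation $\sigma$ and an initially dense class $\mathcal A$ of models.

*Step 1: the monad.* Let $S_\sigma X$ consist of the families $t=(t^A:A^X\to A)_{A\in\mathcal A}$ of monotone maps whose *epigraph* $\{(a,b)\mid t(a)\le b\}$ is definable. Such a family is determined by a structure on $X+1$, so $S_\sigma X$ may be regarded as a set.

Projections belong to $S_\sigma X$. By (D1), these families are closed under pointwise joins, which correspond to intersections of epigraphs. They are also closed under composition, since
$$t((f_x(a))_x)\le b\iff\exists c\ \big(t(c)\le b\text{ and }f_x(a)\le c_x\text{ for all }x\big).$$
So $S_\sigma$ is a power-enriched monad.

It does not depend on $\mathcal A$. Indeed, a definable relation $E$ on $X+1$ is the epigraph of a monotone operation exactly when
$$(a,b)\in E,\quad a'\le a,\quad b\le b'\quad\Longrightarrow\quad(a',b')\in E.$$
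For sufficiency, note that $E$ contains the constant tuple $\top$ and is closed under meets. Hence for each $a$ there is a least $b$ with $(a,b)\in E$. The displayed implication is an inclusion of definable relations. By (D2), restriction from all models to $\mathcal A$ is therefore an isomorphism of the resulting monads.

*Step 2: the presentation.* For a structure $\xi$ on $X$, the set $\xi^A$ is closed under meets. Let $c_\xi:A^X\to A^X$ be its closure operator. We have
$$c_\xi(a)_x\le b\iff\exists a'\ (a\le a',\ a'\in\xi^A,\ a'_x\le b).$$
So the components of $c_\xi$ define a map $\nu_\xi:X\to S_\sigma X$. It is an $S_\sigma$-monoid because $c_\xi$ is inflationary and idempotent.

Conversely, an $S_\sigma$-monoid is a family of closure operators. Their fixed points are given by (2), and so form a definable relation. By (D2), the two constructions are mutually inverse.

A map $f:X\to Y$ is a morphism $\nu_\xi\to\nu_\zeta$ exactly when $c_\xi(bf)\le c_\zeta(b)f$ for all $A$ and $b\in A^Y$. This holds exactly when $bf$ is closed for every closed $b$. By (D2), that means that $f$ is a morphism of $\mathcal C$.

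We obtain a presentation $(S_\sigma,\Phi_\sigma)$. The closure operator of $\le$ is $(a_0,a_1)\mapsto(a_0,a_0\vee a_1)$, so this presentation has orientation $\sigma$.

*Step 3: uniqueness.* We may assume that $\mathcal C=S\text{-Mon}$ and $\sigma=\sigma_S$, and take $\mathcal A$ to be the class of algebras. For $t\in SX$, the $S$-monoid on $X+\{y\}$ given by
$$x\mapsto x,\qquad y\mapsto t\vee y\tag{5}$$
defines the epigraph of $t$. Evaluation is therefore a monad morphism $S\to S_\sigma$. Evaluating on the generators of a free algebra shows that it is an order-embedding.

It is surjective. Suppose $\nu$ defines the epigraph of $s\in S_\sigma X$. The least element of this epigraph above $(a,\bot)$ is $(a,s(a))$, so $s(a)=\nu(y)(a,\bot)$. Under this isomorphism, $\Phi_\sigma$ is the identity, by (2).

Finally, an automorphism of a presentation fixes every structure (5). Substituting $\bot$ for $y$ shows that it fixes every $t$. ∎

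**Proof of Theorem A.** By (HS1), (a) and (d) are equivalent. By Lemma 2.2 they imply (b). Proposition 3.1 gives (b)⇒(c), and Theorem 3.3 gives (c)⇒(d). ∎

## 4. Proof of the Morita theorem

Fix a power-enriched monad $S$. By Lemma 2.1 and Theorem 3.3, we must find all orientations of $S\text{-Mon}$ and compute their monads. All computations take place in an arbitrary $S$-algebra $A$. The symbols $\le$, $\wedge$ and $\vee$ refer to its original order.

**Proposition 4.1.** *If $p$ is a pivot, then $\sqsubseteq_p$ is the order of an orientation. It does not depend on $r$, and it determines $p$.*

*Proof.* By (P1), $p$ preserves joins, so it has a right adjoint $q:A\to A$. For $l\in pA$, the fibre $p^{-1}(l)$ is the interval $[l,ql]$. For $y\ge l$ put
$$y|_l=y\wedge ql,$$
which lies in this fibre. The first two inequalities in (P3) give $r(l,y)\le y|_l$. The third gives $y|_l\le r(l,y|_l)\le r(l,y)$. Hence $r(l,y)=y|_l$, and
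$$x\sqsubseteq_p y\iff px\le y\ \text{ and }\ y|_{px}\le x.\tag{6}$$

So $\sqsubseteq_p$ is independent of $r$, and on each fibre it is the reverse of $\le$. It is reflexive. It is antisymmetric because $x\sqsubseteq_p y$ implies $px\le py$. It is transitive because $(z|_l)|_{l'}=z|_{l'}$ for $l'\le l$. It is definable by (D1), being given by inequalities $t(x,y)\le x$ and $t'(x,y)\le y$ for terms $t,t'$.

We claim that the $\sqsubseteq_p$-meet of any family $(x_i)$ is
$$z=l\vee\bigvee_i x_i|_l,\qquad\text{where } l=p\bigwedge_i x_i.\tag{7}$$
The element $z$ lies in the fibre of $l$, and is a lower bound by (6). Let $w$ be another lower bound and put $l'=pw$. Then $l'\le l$. By (P1), $r(l',l)=p\,r(l',l)=l'$. Applying (P2) to $r$ gives
$$z|_{l'}=r(l',z)=r(l',l)\vee\bigvee_i r(l',x_i|_l)=l'\vee\bigvee_i x_i|_{l'}\le w.$$
So $w\sqsubseteq_p z$, proving the claim.

The epigraph of a term $t$ is closed under meets, and under $p$ by (P1). It is closed under $q$, since $t(a)\le b$ implies $p\,t(qa)=t(pqa)\le b$. By (P2), it is closed under joins of nonempty families of tuples with a common image under $p$. It is therefore closed under the operation (7). By (2), the same holds for every definable relation. Lemma 3.2 now shows that $\sqsubseteq_p$ is an orientation.

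Finally, $x\sqsubseteq_p px$, and $x\sqsubseteq_p y$ implies $px\le y$. So $px$ is the $\le$-least $y$ with $x\sqsubseteq_p y$. ∎

For the converse, we use that two orientations give two semilattice operations, each monotone for the other's order. Such structures are the quasilattices of Padmanabhan [12], which are Płonka sums of lattices. Step 1 below is a direct version of that decomposition.

**Proposition 4.2.** *The order $\sqsubseteq$ of every orientation of $S\text{-Mon}$ equals $\sqsubseteq_p$ for some pivot $p$.*

*Proof.* Since $A$ is a model, $\sqsubseteq$ is a complete lattice order on it. Write $\sqcap$ for its meet and $\top'$ for its top, and write $\top$ for the top of $\le$. By Lemma 3.2, every definable relation is closed under both kinds of meet, including the empty ones. In particular, $\wedge$ and $\sqcap$ are monotone for both orders. Define
$$px=x\wedge\top',\qquad qx=x\sqcap\top.$$
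These maps are idempotent and preserve every definable relation.

*Step 1: comparison of the orders.* If $x\le y$, then $x=x\wedge y\sqsubseteq\top'\wedge y=py$. Symmetrically, $x\sqsubseteq y$ implies $x\le qy$. In particular,
$$px\le x\le qx,\qquad qx\sqsubseteq x\sqsubseteq px.$$
From $qx\sqsubseteq x$ we get $pqx\sqsubseteq px$. From $x\le qx$ we get $x\sqsubseteq pqx$, and hence $px\sqsubseteq pqx$. Thus $pq=p$, and symmetrically $qp=q$.

It follows that $p$ is left adjoint to $q$ for $\le$, and that $p$ and $q$ have the same fibres. The fibre containing $x$ is the $\le$-interval from $px$ to $qx$. By symmetry, it is also the $\sqsubseteq$-interval from $qx$ to $px$.

The two orders are opposite on each fibre. Indeed, if $x\le y$ lie in one fibre, then $y=qx\wedge y\sqsubseteq x\wedge y=x$. The converse is symmetric.

Next we show
$$x\sqsubseteq y\iff px\le y\ \text{ and }\ y\wedge qx\le x.\tag{8}$$
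Either side implies $px\le y$, so $z=y\wedge qx$ lies in the fibre of $x$. If $x\sqsubseteq y$, then $x=x\wedge qx\sqsubseteq z$, whence $z\le x$. Conversely, if $z\le x$, then $x\sqsubseteq z\sqsubseteq y\wedge\top=y$, because $qx\sqsubseteq\top$.

*Step 2: $p$ is a term.* By (8) and $x\sqsubseteq px$,
$$px\le y\iff\exists z\ (x\sqsubseteq z\le y).$$
So $p$ is monotone with definable epigraph. By Step 3 of Theorem 3.3, it is given by an element of $S1$.

*Step 3: (P1) and (P2).* The epigraph of a term $t$ is closed under $p$, so $t(pa)\le p\,t(a)$. It is closed under $q$, so $t(a)\le t(qpa)\le q\,t(pa)$. By adjunction, $p\,t(a)\le t(pa)$. This proves (P1).

A fibre is an interval for both orders, and the orders are opposite on it. So the $\le$-join of a nonempty family in a fibre equals its $\sqsubseteq$-meet. If the tuples $a_i$ have a common image under $p$, then so do the tuples $(a_i,t(a_i))$, by (P1). Their join is thus their $\sqsubseteq$-meet, and lies in the epigraph of $t$. Together with monotonicity of $t$, this proves (P2).

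*Step 4: (P3).* Put $r(x,y)=(px\vee y)\wedge qx$. This operation satisfies the three inequalities of (P3). It remains to show that it is a term.

The element $r(x,y)$ lies in the fibre of $x$. By (8), $r(x,y)\sqsubseteq px\vee y$. Suppose that $x'\sqsubseteq y'$ and $(px,y)\le(x',y')$. Then (8) gives $y'\ge px\vee y$ and $x'\ge y'\wedge qx'\ge r(x,y)$.

So $(r(x,y),px\vee y)$ is the least element of the relation $\sqsubseteq$ above $(px,y)$. If $\tau$ is the $S$-monoid on $\{0,1\}$ defining $\sqsubseteq$, it follows that $r(x,y)=\tau(0)(px,y)$. Thus $p$ is a pivot. By (6) and (8), its order is $\sqsubseteq$. ∎

**Proposition 4.3.** *The monad that Theorem 3.3 assigns to $\sqsubseteq_p$ is $S^p$.*

*Proof.* Write $\sqsubseteq$ for $\sqsubseteq_p$. We must show that the operations (1) are exactly the $\sqsubseteq$-monotone operations $s$ for which the relation $s(a)\sqsubseteq c$ is definable.

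Let $s$ be given by (1), and put $l=pa$ and $d=u(l)$. The set in (1) contains $d$ and is closed under nonempty joins, by (P2). So $s(a)$ is its largest element. Therefore
$$s(a)\sqsubseteq c\iff u(pa)\le c\ \text{ and }\ t_x\big(pa,r(u(pa),c)\big)\le a_x\text{ for all }x,$$
which is definable.

Let $a\sqsubseteq a'$. Then $d\le u(pa')\le s(a')$. Put $b=s(a')|_d$. We have $t_x(l,b)\le t_x(pa',s(a'))\le a'_x$ and $p\,t_x(l,b)=t_x(l,d)\le l_x$. Hence $t_x(l,b)\le a'_x|_{l_x}\le a_x$. So $b\le s(a)$, that is, $s(a)\sqsubseteq s(a')$.

Conversely, let $s$ be $\sqsubseteq$-monotone, and let an $S$-monoid $\nu$ on $X+\{y\}$ define $R=\{(a,c)\mid s(a)\sqsubseteq c\}$. Put $u=\nu(y)(-,\bot)$ and $t_x=\nu(x)$. Fix $a$, and put $l=pa$ and $d=p\,s(a)$.

Since $R$ is closed under $p$, it contains $(l,d)$. If $(l,c)\in R$, then $s(a)\sqsubseteq s(l)\sqsubseteq c$, so $d\le c$. Hence $(l,d)$ is the least element of $R$ above $(l,\bot)$. This gives
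$$u(l)=d,\qquad t_x(l,d)=l_x,\qquad \nu(y)(l,d)=d.$$

Let $b$ lie in the fibre of $d$, so that $b\le s(a)$ exactly when $(a,b)\in R$. Let $(a',b')$ be the least element of $R$ above $(l,b)$. Then $a'_x=t_x(l,b)$, and $pb'=d$ by (P1).

If $(a,b)\in R$, then $a'\le a$. If $a'\le a$, then $l\le a'\le a$, so $a\sqsubseteq a'$. Also $b'\sqsubseteq b$, and thus $s(a)\sqsubseteq s(a')\sqsubseteq b'\sqsubseteq b$. So $b\le s(a)$ exactly when $t_x(l,b)\le a_x$ for all $x$. This proves (1). ∎

**Proof of Theorem B.** By Lemma 2.1, equivalences $S\text{-Mon}\to S'\text{-Mon}$ up to natural isomorphism are the presentations of $S\text{-Mon}$ with monad $S'$. By Propositions 4.1 and 4.2, orientations correspond bijectively to pivots. By Theorem 3.3 and Proposition 4.3, each presentation is uniquely isomorphic to the presentation by $S^p$, for a unique pivot $p$. The last assertion follows from (HS1). ∎

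## 5. Consequences

### 5.1. Rigidity of the topological examples

A *near-unanimity term* of a monad $T$ is an element $n\in TI$, with $I$ nonempty and possibly infinite, that evaluates to $x$ whenever all but at most one of its arguments equal $x$. Monad morphisms preserve such terms. A nonprincipal ultrafilter on $\mathbb N$ is a near-unanimity term of the ultrafilter monad, and hence of the filter monad.

**Corollary 5.1.** *Suppose $T$ has a near-unanimity term. For all associative lax extensions $(T,V)$ and $(T',V')$,*
$$(T,V)\text{-Cat}\simeq(T',V')\text{-Cat}\iff\Pi(T,V)\cong\Pi(T',V').$$

*Proof.* By (HS2), $\Pi(T,V)$ has a near-unanimity term $n$. Let $p$ be a pivot, and let $a_i$ be the tuple equal to $x$ at $i$ and to $px$ elsewhere. By (P2),
$$x=n\Big(\bigvee_i a_i\Big)=\bigvee_i n(a_i)=px.$$
So the only pivot is the identity, and it gives the original orientation. ∎

This applies in particular to topological spaces and approach spaces. It also shows that ultrafilters occur in every associative presentation of Top.

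**Corollary 5.2.** *If $(T,V)\text{-Cat}\simeq\mathrm{Top}$ for an associative lax extension, then the ultrafilter monad is a submonad of a quotient of $T$.*

*Proof.* We have $\mathrm{Top}\cong F\text{-Mon}$ for the filter monad $F$ ordered by reverse inclusion (Gähler; see [8, §2.3]). By the preceding proof, $F$ has only the identity pivot. So $\Pi(T,V)\cong F$.

By (HS2), every $\varphi\in\Pi X$ is the join of the elements $Y(\mathfrak x)*\varphi(\mathfrak x)$. The only unary terms of $F$ are $\bot$ and the identity. So every filter is a join of filters in the image of $Y$. Ultrafilters are atoms, and therefore lie in that image. ∎

### 5.2. Quantale-enriched categories

Write $V^{\mathrm{rev}}$ for $V$ with reversed multiplication. One-element quantales are allowed as factors below.

**Corollary 5.3.**

1. *$V\text{-Cat}\simeq W\text{-Cat}$ if and only if $V\cong V_1\times V_2$ and $W\cong V_1\times V_2^{\mathrm{rev}}$ for some quantales $V_1,V_2$. In particular, a commutative quantale $V$ is determined by the abstract category $V\text{-Cat}$.*
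2. *A construct is isomorphic to some $V\text{-Cat}$ if and only if it has enough injectives and an orientation whose converse is also an orientation.*

*Proof.* (1) We have $V\text{-Cat}\cong P_V\text{-Mon}$, where $P_V$ is the $V$-powerset monad. Its algebras are the right $V$-modules, and its terms have the form $\bigvee_x xv_x$ [9, §3.1]. The quantale is recovered from the unary terms.

Let $px=xc$. Condition (P1) says that $c\le k$ is a central idempotent, and (P2) is automatic. For $r(x,y)=xv\vee yw$, condition (P3) gives $w\le k$, $wc=\bot$ and $c\vee w=k$. Conversely, for any such $w$, the term $r(x,y)=xc\vee yw$ satisfies (P3).

Such a $w$ is a central idempotent. Indeed, $w=w(c\vee w)=w^2$, and for every $z\in V$,
$$wz=wz(c\vee w)=wzw=(c\vee w)zw=zw.$$
So pivots correspond to decompositions $V\cong V_1\times V_2$, with $V_1=cV$ and $V_2=wV$. The order $x\sqsubseteq_p y$ says that $xc\le y$ and $yw\le x$.

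A $V$-category structure is a pair $(a_1,a_2)$ of a $V_1$-structure and a $V_2$-structure. Transposing $a_2$ gives a concrete isomorphism onto $(V_1\times V_2^{\mathrm{rev}})\text{-Cat}$. In a module, $v\le a(x,y)$ means $xv\le y$, so this presentation has orientation $\sqsubseteq_p$. By Theorem 3.3, $(P_V)^p\cong P_{V_1\times V_2^{\mathrm{rev}}}$. Now apply Theorem B.

(2) Necessity follows from the isomorphism $V\text{-Cat}\cong V^{\mathrm{rev}}\text{-Cat}$. For sufficiency, let $S$ be the monad of the given orientation. The converse orientation has pivot $px=x\wedge\bot=\bot$. By (P1) and (P2), every term preserves all joins of tuples. Hence $S1$ is a quantale under substitution, and every $t\in SX$ is uniquely a join $\bigvee_x t_x(x)$ with $t_x\in S1$. So $S\cong P_{S1}$. ∎

For example, $([0,\infty],\ge,+)$ has no nontrivial product decomposition, and its automorphisms are the rescalings. So, up to natural isomorphism, the autoequivalences of the category of Lawvere metric spaces are $d\mapsto\lambda d$ and $d\mapsto\lambda d^\circ$, for $0<\lambda<\infty$.

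### 5.3. Which familiar categories occur

**Corollary 5.4.** *Neither uniform spaces nor quasi-uniform spaces form a category equivalent to $(T,V)\text{-Cat}$, for any monad, quantale and lax extension.*

*Proof.* By Lemma 2.1 and Proposition 3.1, it suffices to exclude orientations.

Suppose an orientation is symmetric. By (O3), a discrete object $D$ embeds in an object in which every point is equivalent to a top. By (O2), every map into $D$ is then a morphism. This is false in both categories. All two-point uniform spaces are symmetric, so uniform spaces are excluded.

Let $\Sigma=(\{0,1\},\sigma)$ be a nonsymmetric quasi-uniform space. The order that $\sigma$ defines on $\Sigma$ is $0<1$. If $\sigma$ were an orientation, $\min:\Sigma^{\mathbb N}\to\Sigma$ would be uniformly continuous, by (O2). But every entourage of $\Sigma^{\mathbb N}$ relates the constant sequence $1$, in both directions, to some sequence containing a $0$. This is a contradiction. ∎

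So an enlargement of the framework, such as the prorelations of [4], is necessary for these categories.

**Corollary 5.5.** *A coreflective subcategory $\mathcal C$ of Top containing the Sierpiński space $\Sigma$ satisfies the conditions of Theorem A if and only if it is closed under subspaces. Thus countably tight spaces do, while sequential spaces and compactly generated spaces do not.*

*Proof.* Such a $\mathcal C$ is a construct in which $\Sigma$ is initially dense. If $\mathcal C$ is closed under subspaces, then $\Sigma$ is injective. Order $\Sigma$ with its open point at the bottom. Pointwise infima of maps into $\Sigma$ then correspond to unions of open sets, so Lemma 3.2 gives an orientation.

Conversely, embed $\Sigma$ in an injective $A$ of $\mathcal C$. Some open set of $A$ contains the open point of $\Sigma$ and not the other point. Otherwise initiality would make the transposition of $\Sigma$ continuous. So $\Sigma$ is a retract of $A$, and is injective.

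Let $Y$ be a subspace of $X\in\mathcal C$. Its coreflection $cY$ embeds in $X$ in $\mathcal C$, so every open set of $cY$ extends to $X$. Hence $cY=Y$. ∎

**Example 5.6 (associativity restricts the categories that occur).** Let $T$ be the monad for a unary operation $f$ and a constant $0$, subject to $ffx=0$. Then $TX=X+fX+\{0\}$. Its Barr extension to relations is a lax extension. It relates $x$ to $y$, and $fx$ to $fy$, when $x\,r\,y$, and it relates $0$ to $0$.

Let $E=\{u,v\}$ have exactly the convergences $u\to u$, $v\to v$ and $fu\to v$. This is a $(T,2)$-category, and its subobject $\{v\}$ is discrete.

Suppose $E$ embeds in an injective $A$. The map $v\mapsto u$ extends to a morphism $h:E\to A$. In $A$ we then have $f(hu)\to u$ and $fu\to v$. Transitivity gives $0=ff(hu)\to v$, which is false in $E$.

So $(T,2)\text{-Cat}$ does not have enough injectives. It is therefore not equivalent to the category of lax algebras of any associative lax extension, over any quantale.

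## 6. Categories with many presentations

For $P_V$, the pivots form the Boolean algebra of complemented central idempotents below $k$. Their number, if finite, is a power of two. There is no such restriction in general.

**Theorem 6.1.** *For every cardinal $n\ge3$ there is a category $\mathcal C$ such that, up to isomorphism, exactly $n$ power-enriched monads $S$ satisfy $S\text{-Mon}\simeq\mathcal C$.*

*Proof.* Choose $n$ disjoint nonempty sets $K_i$, called blocks, with the cardinals $2^{|K_i|}$ pairwise distinct. Choose points $c_i\in K_i$. Let $K$ be the union of the blocks and put $A=\{0,1\}^K$. Let $\Gamma$ consist of equality and the relations
$$\{(a,b)\mid a_c\le b_d\}\quad(c,d\text{ in one block}),\qquad R=\{a\mid a_{c_i}=0\text{ for some }i\}.$$

*The category.* We use primitive positive definitions, as in universal algebra. An object of $\mathcal C$ is a pair $(X,F)$, where $F\subseteq A^X$ is obtained from $\Gamma$ by substitution, arbitrary conjunction and existential quantification. A morphism $f:(X,F)\to(Y,G)$ is a map with $Gf\subseteq F$.

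Final structures are given by conjunction, so $\mathcal C$ is a construct. Induced structures on subsets are projections. Make $A$ an object by equipping it with the set of $\Gamma$-preserving maps $A\to A$. The morphisms $(X,F)\to A$ are then exactly the elements of $F$. So $A$ is injective and initially dense.

*Its orientations.* By Lemma 3.2, the orientations are the definable complete lattice orders on $A$ whose meets preserve $\Gamma$. Antisymmetry is forced by preservation of equality.

Such meets preserve each equivalence relation $a_c=b_c$. They are therefore computed coordinatewise, as an infimum or a supremum in $\{0,1\}$. So the order is the product order with some coordinates reversed.

The top $\tau$ must satisfy $\tau_c\le\tau_d$ for $c,d$ in one block, so only whole blocks are reversed. Since $\tau\in R$, at least one block is reversed. If two blocks $K_i,K_j$ were reversed, the characteristic functions of $K\setminus K_i$ and $K\setminus K_j$ would lie in $R$, while their meet would be the constant $1$. So exactly one block is reversed.

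Conversely, the order $\le_i$ that reverses just $K_i$ is definable, and its meets preserve the binary relations in $\Gamma$. They also preserve $R$. Indeed, suppose a meet has value $1$ at every $c_j$. Then all members of the family have value $1$ at $c_j$ for $j\ne i$, and some member has value $1$ at $c_i$. That member is not in $R$.

Thus there are exactly $n$ orientations. Let $S_i$ be the monad of $\le_i$.

*The monads are not isomorphic.* Define relations by
$$x\,\rho_i\,y\iff x\le_i y\ \text{ and }\ y\le_j x\text{ for all }j\ne i,$$
$$x\,\theta_i\,y\iff\exists z\ (z\,\rho_i\,x\text{ and }z\,\rho_i\,y).$$
Since $n\ge3$, the relation $\theta_i$ on $A$ is agreement outside $K_i$. By (D2), it is an equivalence relation on every model. Let $\kappa_i$ be the least cardinality greater than $1$ of a $\theta_i$-class in a model.

An isomorphism $S_i\cong S_j$ induces a concrete automorphism of $\mathcal C$ taking $\le_i$ to $\le_j$. This automorphism permutes the orientations and the models, so $\kappa_i=\kappa_j$. It remains to show that $\kappa_i=2^{|K_i|}$. The model $A$ gives the upper bound.

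For the lower bound, let $E_{dc}$ be the definable relation which on $A$ is $\{(a,b)\mid a_d=b_c\}$, for $c,d\in K_i$. We transfer implications from $A$ to an arbitrary model by (D2).

Let $x\ne y$ be $\theta_i$-related points of a model. Then $x\,E_{cc}\,y$ fails for some $c\in K_i$, since otherwise $x\le_i y\le_i x$. For each $D\subseteq K_i$, there is a point $z_D$ in the $\theta_i$-class of $x$ with
$$z_D\,E_{dc}\,x\quad(d\in D),\qquad z_D\,E_{dc}\,y\quad(d\in K_i\setminus D),$$
because such a point always exists in $A$. The conditions $z\,E_{dc}\,x$ and $z\,E_{dc}\,y$ together imply $x\,E_{cc}\,y$. So the points $z_D$ are distinct, and the class has at least $2^{|K_i|}$ elements. ∎
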